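\documentclass{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title[Entire graphs over timelike and lightlike planes]{Entire zero mean curvature graphs of mixed type over timelike and lightlike planes in Lorentz-Minkowski 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
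We prove that Lorentz-Minkowski 3-space contains no entire zero mean curvature graph of mixed type over a timelike plane, and we determine all such graphs over a lightlike plane. This answers two questions of Komatsu and Umehara. The first result follows from a sharp bound on the number of tangent planes that a complete zero mean curvature surface can omit.
\end{abstract}
\maketitle

\section{Introduction}

A basic problem for any surface equation is to find its entire graphs. In Lorentz-Minkowski space $\R^3_1$, with metric $-dt^2+dx^2+dy^2$, a graph may be taken over a spacelike, a timelike or a lightlike plane, and is then said to be of \emph{type S, T} or \emph{L}. Spacelike entire graphs of zero mean curvature (ZMC) are planes \cite{C}, while timelike ones are plentiful \cite{M}, \cite{AU}. Between these lie the graphs of \emph{mixed type}, which have both spacelike and timelike points.

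Many mixed type examples of type S are known \cite{K}, \cite{FKKRUY}, \cite{KU}. Komatsu and Umehara exhibited one of type L. They asked whether there are others, and whether there is any of type T \cite[Questions 1.5 and 1.6]{KU}. The purpose of this article is to answer both questions, assuming only $C^2$-differentiability.

A graph $y=\psi(t,x)$ of type T has zero mean curvature when $\psi$ solves the Born-Infeld equation
\begin{equation}\label{eq:BI}
(1+\psi_x^2)\psi_{tt}-2\psi_t\psi_x\psi_{tx}-(1-\psi_t^2)\psi_{xx}=0 .
\end{equation}
Its spacelike points are those where $\psi_t^2>1+\psi_x^2$, that is, where \eqref{eq:BI} is elliptic.

\begin{introtheorem}\label{th:A}
An entire $C^2$-solution of \eqref{eq:BI} which is elliptic at one point is affine. In particular, there is no mixed type entire ZMC graph of type T.
\end{introtheorem}

We deduce this from an analogue of Fujimoto's theorem \cite{F}. A surface is \emph{complete} if the metric induced by $dt^2+dx^2+dy^2$ is complete; all properly immersed surfaces are complete. A surface \emph{omits} a plane through the origin if none of its tangent planes is parallel to that plane.

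\begin{introtheorem}\label{th:B}
Let $f:M\to\R^3_1$ be a connected complete ZMC immersion of class $C^2$ which has a spacelike point and is not a plane. If $f$ omits $N_S$ spacelike planes and $N_L$ lightlike planes, then
\[
2N_S+N_L\le 4 .
\]
Equality is attained for each of $(N_S,N_L)=(0,4),(1,2),(2,0)$.
\end{introtheorem}

For type L the answer is quite different. We use the coordinates
\[
u:=t-x,\qquad v:=(t+x)/2,\qquad y,
\]
in which the metric is $-2\,du\,dv+dy^2$. A graph of type L is one of the form $v=\phi(u,y)$. The non-constant holomorphic self-maps of the upper half-plane are exactly the functions
\begin{equation}\label{eq:h}
h(z)=a_0+a_1z+\int_\R\Bigl(\frac1{s-z}-\frac{s}{1+s^2}\Bigr)d\mu(s),
\end{equation}
where $a_0\in\R$, $a_1\ge0$, $\mu$ is a non-negative measure with $\int d\mu/(1+s^2)<\infty$, and $(a_1,\mu)\ne(0,0)$ (see \cite[Chapter II]{D}). Consider the condition
\begin{equation}\label{eq:evans}
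\int_{s_0-1}^{s_0+1}\log\frac1{|s-s_0|}\,d\mu(s)=\infty
\end{equation}
and the following two kinds of data $(D,g)$:
\begin{enumerate}
\item[(I)] $D=\{\Im w>0\}$ and $g(w)=h(w)$, where \eqref{eq:evans} holds at every $s_0\in\supp\mu$;
\item[(II)] $D=\{0<\Im w<\pi\}$ and $g(w)=h(e^w)$, where \eqref{eq:evans} holds at every $s_0\in\supp\mu\setminus\{0\}$.
\end{enumerate}

\begin{introtheorem}\label{th:C}
For data of kind {\rm(I)} or {\rm(II)}, the maximal surface
\begin{equation}\label{eq:W}
(u,v,y)=\Re\int\Bigl(1,\frac{g^2}2,-g\Bigr)dw\qquad(w\in D)
\end{equation}
is the spacelike part of a real analytic entire ZMC graph of type L and of mixed type. Conversely, up to an isometry and a homothety, every non-planar entire ZMC graph of type L and class $C^2$ with a spacelike point is one of these graphs.
\end{introtheorem}

Thus the family is infinite dimensional, and it contains periodic graphs as well as graphs governed by Cantor sets (Remarks \ref{rm:examples} and \ref{rm:cantor}).

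The proofs rest on the two ways of continuing a maximal surface across a fold: by reflection to its double (cf.\ \cite{FL}), and by the midpoints of chords of the fold to a timelike surface (cf.\ \cite{G}, \cite{Kl}, \cite{FRUYY}). The difficulty is that the boundary of the spacelike part is not known in advance. It may contain lightlike lines and infinitely many folds. For Theorem \ref{th:B} we show that the double is nevertheless complete. For Theorem \ref{th:C} we control the boundary by a convex function.

\section{Spacelike parts and their lightlike boundaries}\label{sec:local}

A $C^2$-immersion is \emph{ZMC} if the second fundamental form, taken with respect to any non-zero normal vector, has zero contraction with the cofactor matrix of the first fundamental form. A tangent plane which is spacelike or lightlike is transversal to $\partial_v$ unless it is the plane $du=0$. So, after a rotation about the $t$-axis, the surface is a graph $v=\phi(u,y)$ near any given non-timelike point. We set
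\[
p:=\phi_y,\qquad B:=-2\phi_u-\phi_y^2,\qquad X:=\partial_u+p\,\partial_y .
\]
The first fundamental form is $B\,du^2+(dy-p\,du)^2$. Hence the spacelike, lightlike and timelike points are given by $B>0$, $B=0$ and $B<0$. A lightlike point is \emph{degenerate} if $dB=0$ there, and we call a curve of non-degenerate lightlike points a \emph{fold}. The ZMC equation is
\begin{equation}\label{eq:zmc}
\phi_{uu}+2\phi_y\phi_{uy}-2\phi_u\phi_{yy}=0 .
\end{equation}
Direct computation gives
\begin{equation}\label{eq:gas}
Xp=-\tfrac12B_y,\qquad XB=2p_yB,
\end{equation}
where the first equation is an identity and the second is equivalent to \eqref{eq:zmc}. This is the light-cone description of the surface as a Chaplygin gas, as in \cite{BH}.

We call the integral curves of the $C^1$-vector field $X$ \emph{streamlines}. Let $y=Z(u,\eta)$ be the streamline with $Z(u_0,\eta)=\eta$. Around any compact piece of a streamline, $(u,\eta)$ is a $C^1$-coordinate system on a product of open intervals, which we call a \emph{flow box}. We have $Z_\eta>0$, and we set $b(\eta):=B(u_0,\eta)$.

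\begin{lemma}\label{lm:box}
In a flow box,
\begin{equation}\label{eq:box}
B=b(\eta)Z_\eta^2,\qquad dy-p\,du=Z_\eta\,d\eta .
\end{equation}
Suppose that $b(\eta_0)=0$. If $b'(\eta_0)=0$, then the streamline $\eta=\eta_0$ is straight and consists of degenerate lightlike points. If $b'(\eta_0)\neq0$, then it is a fold, and $Z_{uu}\ne0$ along it.
\end{lemma}

\begin{proof}
Since $(Z_\eta)_u=p_yZ_\eta$, both $B$ and $Z_\eta^2$ solve the linear equation $X(\cdot)=2p_y(\cdot)$ along each streamline. This gives the first formula, and the second follows from $Z_u=p$. Suppose that $b(\eta_0)=0$. Dividing the first formula by $\eta-\eta_0$ and letting $\eta\to\eta_0$, we get $B_y=b'(\eta_0)Z_\eta$ along the streamline. There we also have $XB=0$ and $Z_{uu}=Xp=-B_y/2$, and the assertions follow.
\end{proof}

The statement on degenerate points is Klyachin's line theorem \cite{Kl}, obtained here for $C^2$-surfaces. By \eqref{eq:box}, the form
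\begin{equation}\label{eq:m}
dm:=\frac{dy-p\,du}{\sqrt B}=\frac{d\eta}{\sqrt{b(\eta)}}
\end{equation}
is closed on the spacelike part. We set
\[
w:=u+im,\qquad g:=-p+i\sqrt B .
\]
The first fundamental form equals $B|dw|^2$, so $w$ is a conformal coordinate.

\begin{lemma}\label{lm:W}
On the spacelike part, $g$ is a holomorphic function of $w$, and the surface is given by \eqref{eq:W}.
\end{lemma}

\begin{proof}
The coordinate vector fields of $(u,m)$ are $X$ and $\sqrt B\,\partial_y$. By \eqref{eq:gas},
\[
\sqrt B\,\partial_yg=-p_y\sqrt B+\tfrac i2B_y=i\,Xg,
\]
which is the Cauchy-Riemann equation. Moreover,
\begin{align*}
dy&=p\,du+\sqrt B\,dm=-\Re(g\,dw),\\
dv&=\tfrac12(p^2-B)\,du+p\sqrt B\,dm=\tfrac12\Re(g^2dw).\qedhere
\end{align*}
\end{proof}

At a non-timelike point the tangent plane is
\begin{equation}\label{eq:plane}
dv+\tfrac12|g|^2du+(\Re g)\,dy=0 .
\end{equation}
In this way the spacelike planes correspond bijectively to the points $g$ of the upper half-plane, and the lightlike planes to the points of $\R\cup\{\infty\}$, where $g=\infty$ stands for $du=0$.

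\begin{lemma}\label{lm:fold}
In a flow box, let $K$ be a component of $\{b>0\}$, and let $\eta_0$ be an endpoint of $K$ with $b(\eta_0)=0$.
\begin{enumerate}
\item If $b'(\eta_0)=0$, then $|m|\to\infty$ as $\eta\to\eta_0$ in $K$.
\item If $b'(\eta_0)\ne0$, then $w$ extends to a homeomorphism which takes the fold $\eta=\eta_0$ to a horizontal segment. The function $g$ extends holomorphically across this segment, and on the segment $g$ is real and $g'\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reflecting in $y$ if necessary, we may assume that $\eta_0$ is the lower endpoint of $K$. If $b'(\eta_0)\neq0$, then $m$ is bounded near $\eta_0$ by \eqref{eq:m}.

Conversely, suppose that $m$ is bounded near $\eta_0$, and normalize $m(\eta_0)=0$. Then $w$ extends homeomorphically to $\eta=\eta_0$, and $g$ is continuous up to $m=0$ and real there. By Schwarz reflection, $g$ extends holomorphically. It maps the side $m>0$ into the upper half-plane, so $g'>0$ on $m=0$. On this line
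\[
g'=-Xp=\tfrac12b'(\eta_0)Z_\eta ,
\]
and hence $b'(\eta_0)>0$. Since $m$ is monotone in $\eta$, both assertions follow.
\end{proof}

For $C^3$-graphs of type S, the divergence of a dual potential at a lightlike line was used in \cite{AUY}. Assertion (1) is its counterpart here.

\section{The Gauss map of a complete zero mean curvature surface}\label{sec:gauss}

We use the following theorem.

\begin{fact}[Fujimoto \cite{F}]\label{fc:fujimoto}
The Gauss map of a complete oriented minimal surface in Euclidean $3$-space is either constant or omits at most four points of the sphere.
\end{fact}

Let $f:M\to\R^3_1$ be a complete ZMC immersion, and let $\Omega$ be a component of its spacelike part. We orient $\Omega$ by $du\wedge dy$. By continuity, this orientation is not affected by rotating the coordinates about the $t$-axis. Then $\Omega$ is a Riemann surface, and $\Phi:=2\partial f$ is a holomorphic $\C^3$-valued $1$-form. In the coordinates of Section \ref{sec:local},
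\[
\Phi=\bigl(1,g^2/2,-g\bigr)dw .
\]

Let $\hat\Omega$ be the union of $\Omega$ and the non-degenerate lightlike points of its closure. Near such a point, $\Omega$ is exactly one side of a fold. By Lemma \ref{lm:fold}, the functions $w$ are boundary charts that make $\hat\Omega$ a bordered Riemann surface, and $\Phi$ is real along the border. Let $\Sigma$ be the double of $\hat\Omega$, with $\Sigma:=\Omega$ if the border is empty. Let $\varpi:\Sigma\to\hat\Omega$ be the natural projection, which is proper.

By reflection, $\Phi$ extends to a holomorphic null form on $\Sigma$ without zeros, and $d(f\circ\varpi)=\Re\Phi$. We write $\Phi=(\Phi_t,\Phi_x,\Phi_y)$ in the original coordinates, and consider the Riemannian metric
\[
ds_E^2:=|\Phi_t|^2+|\Phi_x|^2+|\Phi_y|^2
\]
on $\Sigma$, which is the lift metric of \cite{UY}.

\begin{lemma}\label{lm:complete}
The metric $ds_E^2$ is complete.
\end{lemma}

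\begin{proof}
Suppose that $\kappa:[0,1)\to\Sigma$ is a divergent smooth path of finite length. Since $|\Re\Phi|\le ds_E$, the path $\varpi\circ\kappa$ has finite length in $M$. So it converges to a point $q\in\overline\Omega$. As $\varpi$ is proper, $q\notin\hat\Omega$. Hence $q$ is a degenerate lightlike point.

Rotate the coordinates if necessary, and take a flow box around $q$. The tail of $\varpi\circ\kappa$ lies in this box, and along the tail $\eta$ stays in the set
\[
S:=\{b>0\}\cup\{b=0,\ b'\ne0\}.
\]
The function $b$ changes sign at each of its zeros in $S$. So each component of $S$ is a component of $\{b>0\}$, possibly with endpoints added. Thus $\eta$ stays in the closure of a single component $K$ of $\{b>0\}$, and tends to an endpoint of $K$ at which $b=b'=0$.

By Lemma \ref{lm:fold} (1), $|m|\to\infty$ along the tail. On the other hand, $m\circ\varpi\circ\kappa$ is locally Lipschitz, and almost everywhere along $\kappa$
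\[
|dm|\le|dw|=|\Phi_t-\Phi_x|\le\sqrt2\,ds_E .
\]
This contradicts the finiteness of the length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
Fix the coordinates $(u,v,y)$. The projective class of $\Phi$ lies on the null conic, which is parametrized by $g\mapsto[1:g^2/2:-g]$. So $g$ extends to a meromorphic function on $\Sigma$. On $\hat\Omega$ it represents the tangent plane as in \eqref{eq:plane}, and on the mirror copy of $\hat\Omega$ it takes the conjugate values. Consequently each omitted spacelike plane gives two omitted values of $g$, and each omitted lightlike plane gives one. All of these values are distinct.

The map $\Re\int(\Phi_x,\Phi_y,i\Phi_t)$ is a minimal immersion of the universal cover of $\Sigma$ into Euclidean $3$-space. It is complete by Lemma \ref{lm:complete}, and its Gauss map is $g$ up to a M\"obius transformation. (This is the passage from maxfaces to minimal surfaces used in \cite{UY}, \cite{Ka}.)

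Suppose that $2N_S+N_L\ge5$. Then $g$ is constant by Fact \ref{fc:fujimoto}. So the tangent plane is constant and spacelike on $\overline\Omega$, which forces $\Omega=\overline\Omega=M$. By completeness, $f$ is a plane. This proves the inequality.

For the equality cases, we consider three properly embedded surfaces.
\begin{itemize}
\item Kobayashi's graph $t=\log\cosh x-\log\cosh y$ \cite{K} has gradient $(\tanh x,-\tanh y)$. It omits the four lightlike planes $t=\pm x$ and $t=\pm y$.
\item The graph $t=\operatorname{arcsinh}(e^y\cos x)$ of \cite{KU} has $dt\neq0$ and $|\partial t/\partial y|<1$. It omits $t=0$ and $t=\pm y$.
\item Set $A_\pm:=t\pm x/\sqrt2$. The surface
\[
e^{y}\cos A_-=e^{-y}\cos A_+
\]
is an affine image of Scherk's doubly periodic surface. It is ZMC, because $\psi=\frac12\log(\cos A_+/\cos A_-)$ satisfies \eqref{eq:BI}. Its conormal is
\[
-e^y\sin A_-\,dA_-+e^{-y}\sin A_+\,dA_++2e^y\cos A_-\,dy ,
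\]
and here the last coefficient also equals $2e^{-y}\cos A_+$. So the conormal is never proportional to $dA_+$ or $dA_-$, and the two spacelike planes $A_\pm=0$ are omitted. The points with $\cos A_\pm=0$ and $y$ large are spacelike.
\end{itemize}
The first two surfaces are spacelike at suitable points as well, so all three satisfy the hypotheses and attain equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
An entire graph $y=\psi(t,x)$ is complete, and it omits the spacelike planes $t=kx$ for all $|k|<1$. If it has a spacelike point, then it is a plane by Theorem \ref{th:B}.
\end{proof}

\begin{remark}
Suppose that a connected complete ZMC surface has a spacelike point but no timelike point. Then it has no folds, so $\Sigma=\Omega$ and $g$ omits the lower half-plane. The above proof shows that the surface is a plane. This answers \cite[Question 1]{AUY} for surfaces with a spacelike point.
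\end{remark}

\begin{remark}
Theorem \ref{th:A} fails in higher dimensions. Let $t=\lambda(x_1,x_2)$ be a mixed type entire ZMC graph of type S. In $\R^{n+1}_1$ with $n\ge3$, the function $(2t-x_n)/\sqrt3$ is a unit time coordinate. So
\[
x_n=2t-\sqrt3\,\lambda(x_1,x_2)
\]
is congruent to a cylinder over this graph. It is a mixed type entire ZMC graph over a timelike hyperplane.
\end{remark}

\section{Analytic extensions of maximal surfaces to entire graphs of type L}\label{sec:ext}

In this section, $D$ is the half-plane in (I) or the strip in (II), and $g$ is a non-constant holomorphic map from $D$ to the upper half-plane. Thus $g(w)=h(w)$ or $g(w)=h(e^w)$, with $h$ as in \eqref{eq:h}. We write $f=(u,v,y)$ for the map \eqref{eq:W}, normalized by $w=u+im$. Then
\begin{equation}\label{eq:ym}
y_m=\Im g>0 .
\end{equation}
A point of $\partial D\subset\C$ is \emph{regular} if $g$ extends holomorphically to a neighborhood of it and is real on $\partial D$ there. We say that $g$ is \emph{admissible} if $|y|\to\infty$ along the vertical segment ending at each non-regular point.

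\begin{lemma}\label{lm:measure}
The map $g$ is admissible if and only if $(D,g)$ is of kind {\rm(I)} or {\rm(II)}. In this case the regular points are dense in $\partial D$.
\end{lemma}

\begin{proof}
A point of $\partial D$ corresponds to a point $s_0\in\R$ in the $z$-plane, with $s_0\neq0$ in the case of the strip. By the Stieltjes inversion formula, it is regular if and only if $s_0\notin\supp\mu$. For the half-plane,
\[
\int_0^1\Im h(s_0+im)\,dm=\frac{a_1}2+\frac12\int_\R\log\Bigl(1+\frac1{(s-s_0)^2}\Bigr)d\mu(s).
\]
For the strip and $s_0>0$,
\[
\int_0^{\pi/2}\Im h(s_0e^{im})\,dm=a_1s_0+\int_\R\frac1{2s}\log\frac{s^2+s_0^2}{(s-s_0)^2}\,d\mu(s),
\]
and the case $s_0<0$ is symmetric. Both kernels are positive and comparable to $\log(1/|s-s_0|)$ near $s_0$, and they are $O(1/(1+s^2))$ elsewhere. By \eqref{eq:ym}, $|y|$ therefore diverges at the given point exactly when \eqref{eq:evans} holds.

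Finally, by Fubini's theorem, \eqref{eq:evans} fails for almost every $s_0$. So $\supp\mu$ has measure zero when $g$ is admissible.
\end{proof}

Assume now that $g$ is admissible. We describe the extension across the lower boundary $\R$ of $D$. The upper boundary of the strip is reduced to this case by the reflection
\[
y\mapsto-y,\qquad w\mapsto\bar w+\pi i,\qquad g\mapsto-\bar g .
\]
Let $I\subset\R$ be a maximal interval of regular points. On $I$ we have $g'>0$, and $f$ has the boundary values
\[
\gamma(s)=(s,V(s),Y(s)),\qquad \gamma'=(1,g^2/2,-g).
\]
This is a null curve, and its projection $y=Y(u)$ is strictly concave. Following \cite{G} and \cite[Sections 3 and 4]{FRUYY}, we take the midpoints of its chords,
\begin{equation}\label{eq:mid}
\tilde f(u,\sigma)=(u,\tilde v,\tilde y):=\tfrac12\bigl(\gamma(u+\sigma)+\gamma(u-\sigma)\bigr),
\end{equation}
on the domain
\[
\Delta_I:=\{(u,\sigma)\,;\,\sigma>0,\ [u-\sigma,u+\sigma]\subset I\}.
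\]
As in \cite{FRUYY}, the convexity of the projected curve makes this map injective.

\begin{lemma}\label{lm:entire}
The surface $f(D)$, the curves $\gamma$ and the surfaces $\tilde f(\Delta_I)$ together form the graph of a real analytic entire solution $\tilde\phi$ of \eqref{eq:zmc}. They are its spacelike, lightlike and timelike parts, respectively.
\end{lemma}

\begin{proof}
By \eqref{eq:ym}, $f$ is locally a graph over the $uy$-plane. It is a spacelike maximal surface, since \eqref{eq:W} is harmonic and conformal with metric $(\Im g)^2|dw|^2$.

Set $g_\pm:=g(u\pm\sigma)$. Then
\[
\tilde y_\sigma=-\tfrac12(g_+-g_-)<0 ,
\]
so $\tilde f$ is also locally a graph. It is a sum of two null curves with independent tangents, and hence a timelike ZMC surface. Its tangent plane contains the vectors $(1,g_\pm^2/2,-g_\pm)$. So $g_\pm$ are the roots of $\zeta^2+2p\zeta-2\tilde\phi_u=0$, which gives
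\begin{equation}\label{eq:pB}
p=\tilde y_u,\qquad B=-\tilde y_\sigma^2 .
\end{equation}

Near a point of $I$, the convergent series
\[
\sum_{k=0}^\infty\frac{(-\tau)^k}{(2k)!}\,\gamma^{(2k)}(u)
\]
equals $f(u+im)$ for $\tau=m^2$, and $\tilde f(u,\sigma)$ for $\tau=-\sigma^2$. The $\tau$-derivative of its $y$-component at $\tau=0$ is $g'(u)/2>0$. So the pieces join to form a real analytic surface whose projection to the $uy$-plane is a local diffeomorphism. Since $B=g'(u)^2\tau+O(\tau^2)$, the curve $\gamma$ is a fold.

It remains to show that the projection is bijective. Fix $u$. The points of the surface with this value of $u$ form an arc along which $y$ is strictly monotone. We show that $y\to-\infty$ at its lower end.

If $u$ is not a regular point, this is admissibility. So let $u\in I$. If $I=\R$, then
\[
\tilde y_\sigma\le-\tfrac12\bigl(g(u+1)-g(u-1)\bigr)<0\qquad(\sigma\ge1),
\]
and we are done. Otherwise one of $u\pm\sigma$ tends to an endpoint $s_0$ of $I$, and $s_0$ is not regular. By \eqref{eq:ym}, $Y(s)\le y(s+i\epsilon)$ for $0<\epsilon<1$. Hence $Y$ is bounded above on bounded subsets of $I$, and
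\[
\limsup_{s\to s_0}Y(s)\le y(s_0+i\epsilon)\longrightarrow-\infty\qquad(\epsilon\to0).
\]
Thus $\tilde y\to-\infty$.

For the strip, $y\to+\infty$ at the upper end by symmetry. For the half-plane, Harnack's inequality gives
\begin{equation}\label{eq:harnack}
\Im g(u+im)\ge\frac{\Im g(u+i)}m\qquad(m\ge1),
\end{equation}
so again $y\to+\infty$.
\end{proof}

\begin{lemma}\label{lm:unique}
If an entire $C^2$-solution $\phi$ of \eqref{eq:zmc} agrees with $\tilde\phi$ on the spacelike part of $\tilde\phi$, then $\phi=\tilde\phi$.
\end{lemma}

\begin{proof}
The $2$-jets of $\phi$ and $\tilde\phi$ agree along the folds of $\tilde\phi$. In this proof, $p$ and $B$ refer to $\phi$. Fix $[s_1,s_2]\subset I$, and set
\[
J_\sigma:=[s_1+\sigma,s_2-\sigma]\qquad\bigl(0\le\sigma<(s_2-s_1)/2\bigr).
\]
We claim that \eqref{eq:pB} holds at the points $(u,\tilde y(u,\sigma))$ with $u\in J_\sigma$. This is true for $\sigma=0$, and it passes to increasing limits of $\sigma$. So it suffices to assume it for $\sigma_0$ and prove it for slightly larger $\sigma$.

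By assumption, $y=\tilde y(u,\sigma_0)$ is a streamline of $\phi$ over $J_{\sigma_0}$. Take a flow box around it, in which it is given by $\eta=\eta_0$. If $\sigma_0>0$, then $b(\eta_0)<0$. If $\sigma_0=0$, then $b(\eta_0)=0<b'(\eta_0)$. In both cases
\[
\sigma:=\sigma_0+\int_\eta^{\eta_0}\frac{d\eta'}{\sqrt{-b(\eta')}}
\]
is a continuous, strictly decreasing function of $\eta\le\eta_0$ near $\eta_0$. Set $y^*(u,\sigma):=Z(u,\eta(\sigma))$ and $c:=\sqrt{-B}$. By \eqref{eq:box},
\[
y^*_u=p,\qquad y^*_\sigma=-c .
\]
These derivatives are continuous up to $\sigma=\sigma_0$, and of class $C^1$ for $\sigma>\sigma_0$. By \eqref{eq:gas},
\[
y^*_{uu}=Xp=c\,c_y=y^*_{\sigma\sigma}.
\]
So $y^*$ and $\tilde y$ solve the same wave equation, with the same Cauchy data on $J_{\sigma_0}\times\{\sigma_0\}$. They therefore agree for $u\in J_\sigma$ and $\sigma$ slightly larger than $\sigma_0$. This proves the claim.

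It follows that $\phi_y=\tilde\phi_y$ on each timelike component of $\tilde\phi$. Integrating in $y$ from the fold gives $\phi=\tilde\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
The first assertion follows from Lemmas \ref{lm:measure} and \ref{lm:entire}. The graph is of mixed type because regular points exist.

For the converse, let $\phi$ be a non-affine entire $C^2$-solution of \eqref{eq:zmc}, and let $\Omega\subset\R^2$ be a component of $\{B>0\}$. We use the following proposition, whose proof is given in Section \ref{sec:shape}.

\begin{proposition}\label{pr:key}
The function $w$ is single-valued on $\Omega$, and maps $\Omega$ biholomorphically onto a horizontal half-plane or a horizontal strip $D$. Every point of $\partial\Omega$ is a non-degenerate lightlike point.
\end{proposition}

By adding a constant to $m$, reflecting in $y$ and applying a homothety, we may assume that $D$ is as in (I) or (II). By Lemma \ref{lm:W}, the graph over $\Omega$ is given by \eqref{eq:W}.

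Suppose that $y$ is bounded along the vertical segment ending at a point of $\partial D$. Since $y$ is monotone on this segment, the corresponding points of $\Omega$ converge to a point of $\partial\Omega$, which lies on a fold. By Lemma \ref{lm:fold} (2), the given point of $\partial D$ is regular and $g'\ne0$ there.

This shows first that $g$ is not constant, since for constant $g$ the function $y$ would be bounded on such segments. It also shows that $g$ is admissible. By Lemma \ref{lm:measure}, $(D,g)$ is of kind (I) or (II). By Lemma \ref{lm:unique}, $\phi$ is the function $\tilde\phi$ constructed from these data.
\end{proof}

In particular, a non-planar entire $C^2$ ZMC graph of type L with a spacelike point is real analytic. Its spacelike part is connected, and it has no degenerate lightlike points.

\begin{remark}\label{rm:examples}
The simplest data give the following graphs:
\[
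\begin{array}{lll}
\text{(I)}& g=w,& \phi=-uy-u^3/3,\\[2pt]
\text{(I)}& g=-1/w,& \phi=-ue^{-2y}/2,\\[2pt]
\text{(II)}& g=e^w,& \phi=y^2/2-e^{2u}/4,\\[2pt]
\text{(I)}& g=\tan w,& \phi=(e^{-2y}\sin2u)/4-u/2 .
\end{array}
\]
The first is the ruled Enneper surface, which is the example of \cite{KU}. The second is Kobayashi's surface $t=-x\tanh y$ \cite{K}. The last is singly periodic and has infinitely many folds, so it is not one of the Kobayashi surfaces of \cite{FKKRUY}.
\end{remark}

\begin{remark}\label{rm:cantor}
Condition \eqref{eq:evans} holds at every atom of $\mu$, so any measure with discrete support is allowed. More generally, Evans \cite{E} proved that every non-empty compact set $E\subset\R$ of logarithmic capacity zero carries a probability measure whose logarithmic potential is infinite at each point of $E$. Such a measure gives data of kind (I). For the resulting graph, the line $u=s_0$ contains no timelike point exactly when $s_0\in E$. Here $E$ may be a Cantor set.
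\end{remark}

\section{Proof of the shape of the spacelike part}\label{sec:shape}

We now prove Proposition \ref{pr:key}, by way of three lemmas. A line $u=\text{const}$ in the $uy$-plane is called \emph{vertical}.

\begin{lemma}\label{lm:slices}
Each vertical line meets $\Omega$ in an interval or not at all.
\end{lemma}

\begin{proof}
Otherwise, some point $q\in\partial\Omega$ lies between two points of $\Omega$ on a vertical line. By \eqref{eq:gas}, $B$ vanishes along the maximal streamline through $q$, so this streamline does not meet $\Omega$. It is a graph over an open $u$-interval, and $|y|\to\infty$ at any finite end of the interval. Hence it is a properly embedded line, and it separates the plane. It crosses the vertical line only at $q$, and does so transversally. So it separates the two points of $\Omega$, contradicting the connectedness of $\Omega$.
\end{proof}

Thus, for some open interval $U$,
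\[
\Omega=\{(u,y)\,;\,u\in U,\ y_-(u)<y<y_+(u)\},
\]
where $y_\pm$ may be infinite. In particular $\Omega$ is simply connected, and $m$ is single-valued. As $m$ increases with $y$, the map $w$ is a biholomorphism onto
\[
D=\{u+im\,;\,u\in U,\ m_-(u)<m<m_+(u)\},
\]
where $m_\pm$ may also be infinite.

Take a flow box around a point $q\in\partial\Omega$. By \eqref{eq:box} and Lemma \ref{lm:slices}, $\Omega$ meets this box in a single band $\{\eta\in K\}$, and $q$ lies on an edge of the band. So the entire maximal streamline through $q$ lies in $\partial\Omega$, and is contained in the graph of $y_-$ or in that of $y_+$.

If $q$ is degenerate, this streamline is a full straight line by Lemma \ref{lm:box}. We call it a \emph{lower} or an \emph{upper line} accordingly. By Lemma \ref{lm:fold} (1),
\begin{equation}\label{eq:lines}
\begin{aligned}
&\text{a lower line forces } U=\R \text{ and } m_-\equiv-\infty,\\
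&\text{an upper line forces } U=\R \text{ and } m_+\equiv+\infty.
\end{aligned}
\end{equation}
There is at most one line of each kind. Let $C$ be the open region above the lower line and below the upper line, where a missing line imposes no restriction. Then $C$ is convex and contains $\Omega$, and $C\cap\partial\Omega$ consists of folds.

\begin{lemma}\label{lm:convex}
There is a convex $C^1$-function $\Psi$ on $C$ such that $\Psi_y=m$ on $\Omega$ and $\Psi$ is locally affine on $C\setminus\overline\Omega$.
\end{lemma}

\begin{proof}
On $\Omega$, set $n:=\Im\int g\,dw$, so that $dn=\sqrt B\,du-p\,dm$. By \eqref{eq:m}, in the coordinates $(u,y)$ we have
\[
n_y=-p/\sqrt B=m_u .
\]
So there is a function $\Psi$ on $\Omega$ with $d\Psi=n\,du+m\,dy$. Its Hessian
\[
\sqrt B\,du^2+\frac{(dy-p\,du)^2}{\sqrt B}
\]
is positive definite. (It has determinant one, as in J\"orgens' treatment of minimal graphs \cite{J}.)

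Let $q\in C\cap\partial\Omega$, and take a small neighborhood $W$ of $q$ which the fold cuts into two connected pieces. By Lemma \ref{lm:fold} (2), $dw$ and $g$ are real along the fold. So $n$ and $m$ extend continuously to the fold, with constant values $n_0$ and $m_0$. Hence $\Psi-n_0u-m_0y$ is $C^1$ up to the fold, its differential vanishes there, and it is constant along the fold. Extending it by this constant, we obtain a $C^1$-extension $\Psi_W$ of $\Psi$ to $W$ which is affine on $W\setminus\Omega$.

Since $Z_{uu}\ne0$ along the fold, any line meets the fold in at most two points. On each segment in $W$, the function $\Psi_W$ is therefore $C^1$ and has non-negative second derivative except at these points. So $\Psi_W$ is convex on each such segment.

Consider the function $\Psi$ on $\Omega$, the function $0$ on $C\setminus\overline\Omega$, and the functions $\Psi_W$. Their domains cover $C$, and on overlaps they differ by locally affine functions. As $C$ is simply connected, the monodromy principle gives a function on $C$ which differs from each of them by a locally affine function. We normalize it to equal $\Psi$ on the connected set $\Omega$. It is $C^1$ and locally convex, and hence convex.
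\end{proof}

\begin{lemma}\label{lm:const}
We have $U=\R$, and the functions $m_-$ and $m_+$ are constant.
\end{lemma}

\begin{proof}
On the part of a vertical line that lies in $C$, the function $\Psi_y$ equals $m$ on $\Omega$ and is constant on each complementary interval. So its infimum and supremum are $m_-(u)$ and $m_+(u)$ if $u\in U$. They coincide if $u\notin U$.

Suppose that there is no upper line. Then $C$ contains the upward ray from each of its points, and we may set
\[
\lambda_+(u):=\lim_{y\to+\infty}\Psi_y(u,y)=\lim_{y\to+\infty}\Psi(u,y)/y\in(-\infty,\infty].
\]
Take two points $(u,y_0)$ and $(u',y_1)$ of $C$. As $C$ is open, we can write
\[
(u,y_0)=(1-\theta)(u',y_1)+\theta Q
\]
with $Q\in C$ and $0<\theta<1$. For $k>0$, convexity gives
\[
\Psi\bigl(u,y_0+(1-\theta)k\bigr)\le(1-\theta)\Psi(u',y_1+k)+\theta\Psi(Q).
\]
Dividing by $(1-\theta)k$ and letting $k\to\infty$, we get $\lambda_+(u)\le\lambda_+(u')$. By symmetry, $\lambda_+$ is constant on $\R$. In the same way, if there is no lower line, then $\lambda_-(u):=\lim_{y\to-\infty}\Psi_y(u,y)$ is constant on $\R$.

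Together with \eqref{eq:lines}, this shows that $m_\pm$ are constant. If there is an upper or a lower line, then $U=\R$ by \eqref{eq:lines}. If there is neither, then $\lambda_-=m_-<m_+=\lambda_+$ on every vertical line, so again $U=\R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:key}]
By Lemma \ref{lm:const}, $D$ is a horizontal strip, a horizontal half-plane, or $\C$.

Suppose that $m_+=\infty$. Then $y_m=\Im g$ is a positive harmonic function on an upper half-plane. Harnack's inequality, as in \eqref{eq:harnack}, shows that $y\to+\infty$ along every upward ray. Hence $y_+\equiv\infty$. Similarly, $m_-=-\infty$ implies $y_-\equiv-\infty$. In view of \eqref{eq:lines}, there is neither an upper nor a lower line. So all points of $\partial\Omega$ are non-degenerate.

Finally, if $D=\C$, then $\Omega=\R^2$, and $g$ is constant by Liouville's theorem. Then $\phi$ is affine, contrary to our assumption.
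\end{proof}

\end{document}
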